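\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\cat{\operatorname{cat}}
\def\TC{\operatorname{TC}}
\def\Sv{\mathfrak{genus}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\Sph{{\mathbb S}}
\def\one{{\mathbf 1}}
\def\lm{{\triangleright}}
\def\rmk{{\triangleleft}}
\def\sL{{\mathsf L}}
\def\sR{{\mathsf R}}
\def\sM{{\mathsf M}}
\def\sq{{\mathsf q}}
\def\st{{\mathsf s}}
\def\sh{{\mathsf h}}
\def\so{{\mathsf o}}
\def\sz{{\mathsf z}}
\def\m{\medskip}

\begin{document}

\title{The growth of higher topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

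\begin{abstract}
Basabe, Gonz\'alez, Rudyak and Tamaki showed that $\TC_n(X)$ lies between $\cat(X^{n-1})$ and $\cat(X^n)$. We prove that, for a finite complex $X$, these numbers agree up to $o(n)$ with a cup-length in complex cobordism, and that the error can be unbounded. We then show that a real number $\lambda\ge2$ is the growth rate $\lim\TC_n(X)/n$ of a finite complex if and only if it is right-computable. Every real algebraic number $\lambda\geq1$ is the growth rate of a simply connected finite complex. This disproves the rationality conjecture of Farber and Oprea in the weak form proposed by Farber, Kishimoto and Stanley. We also give a complex with three cells of positive dimension whose $\TC$-generating function is not rational.
\end{abstract}
\maketitle

{\small {\it 2020 Mathematics Subject Classification:}
Primary 55M30. Secondary 55N22, 55P42, 55Q25, 03D78.}

\tableofcontents

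\section{Introduction, main results, and organization}\label{s:intro}

Suppose that a robot with state space $X$ has to be steered through $n$ states chosen by its user. One continuous rule rarely serves all choices. The number of rules needed is measured by the following invariant, which for $n=2$ is Farber's topological complexity.

\m
{\bf Definition} (Rudyak \cite{Ru}). The {\it $n$-th topological complexity} $\TC_n(X)$ is the least $k$ such that $X^n$ is a union of $k+1$ open sets, each of which can be deformed within $X^n$ into the diagonal.

\m
From now on $X$ is a finite connected CW complex. Basabe, Gonz\'alez, Rudyak and Tamaki \cite{BGRT} compared $\TC_n$ with the Lusternik--Schnirelmann category:
\begin{equation}\label{eq:bgrt}
\cat(X^{n-1})\le\TC_n(X)\le\cat(X^n).
\end{equation}
They also showed that each bound is attained. To say more, one has to understand the terms of \eqref{eq:bgrt} themselves. Since $\cat(X^n)$ is subadditive in $n$, these terms have a common {\it growth rate}
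\[
\rho(X)=\lim_{n\to\infty}\frac{\TC_n(X)}n=\inf_{n\ge1}\frac{\cat(X^n)}n .
\]

Farber and Oprea \cite{FO} conjectured that $\mathcal F_X(x)=\sum_{n\ge1}\TC_{n+1}(X)\,x^n$ has the form $P(x)/(1-x)^2$, where $P$ is an integer polynomial with $P(1)=\cat(X)$. Farber, Kishimoto and Stanley \cite{FKS} found a complex with $P(1)=1$ and $\cat(X)=2$. They proved the analogue of the conjecture for cup-lengths over a field, and proposed the {\it weak rationality conjecture}, in which the value of $P(1)$ is left free. It says that $\TC_{n+1}(X)-\TC_n(X)$ is eventually constant, and so it implies that $\rho(X)$ is an integer. It has been verified for many families; see \cite{AGO,GJ} and the discussion of \cite[Question~6.2]{Mi}.

\m
In Section~\ref{s:prel} we define $\cat_{MU}(X)$, the cup-length of reduced complex cobordism with twisted coefficients. It is a lower bound for $\cat(X)$, of the same kind as the fiberwise stable invariants of Scheerer, Stanley and Tanr\'e \cite{SST}. In Section~\ref{s:MU} we prove that it is asymptotically exact, with no hypothesis on dimension, connectivity or fundamental group.

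\begin{thmA}
For every finite connected complex $X$,
\[
(n-1)\rho(X)\le\cat_{MU}(X^{n-1})\le\TC_n(X)\le\cat_{MU}(X^{n-1})+o(n).
\]
In particular $\rho(X)=\inf_n\cat_{MU}(X^n)/n$.
\end{thmA}

For simply connected rational spaces, the category is a module-theoretic invariant \cite{H} and is additive on products \cite{FHL}. Theorem~A is an integral, asymptotic counterpart of the first fact. The second has no such counterpart, as we show in Sections~\ref{s:upper}--\ref{s:rates}.

\m
A positive real number $\lambda$ is {\it right-computable} if the set of pairs of positive integers $(j,k)$ with $\lambda<k/j$ is recursively enumerable. We say that $\lambda$ is {\it computable in linear space} if a deterministic Turing machine decides this set in space $O(j+k)$. Every positive real algebraic number has the latter property.

\begin{thmB}\
\begin{enumerate}[\rm(1)]
\item A real number $\lambda\ge2$ is the growth rate of a finite connected complex if and only if it is right-computable.
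\item Every $\lambda\ge1$ which is computable in linear space is the growth rate of a simply connected finite complex.
\end{enumerate}
\end{thmB}

So the weak rationality conjecture is false. Example~\ref{e:rational} gives a simply connected $5$-dimensional complex with growth rate $3/2$. Other complexes have growth rate $\sqrt2$, or a growth rate which is not a computable number.

\m
A non-contractible complex has $\rho(X)\ge1$ by \cite[Theorem~1.47]{CLOT}. Thus the only range in which our description of the growth rates is incomplete is the interval $(1,2)$. There right-computability is necessary and computability in linear space is sufficient, but we do not know the exact condition.

\m
Section~\ref{s:eta} shows that $o(n)$ cannot be replaced by $O(1)$ in Theorem~A, and that the conjecture can fail even when $\rho(X)=1$.

\begin{thmC}
Let $X=(S^3\vee S^3)\cup e^7$, where the top cell is attached by the Whitehead product $[\iota_1\circ\eta,\iota_2]$ and $\eta$ generates $\pi_4(S^3)$. Then $\cat_{MU}(X^n)=n$ for all $n$, while $\TC_n(X)-n$ is unbounded and is $o(n)$. The series $\mathcal F_X$ has the unit circle as a natural boundary.
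\end{thmC}

Several of the ideas we use come from other work. Lowering the category of a product by means of divisible or nilpotent Hopf invariants is due to Iwase \cite{I} and Stanley \cite{St}. The descent along blow-ups in Section~\ref{s:upper} is modeled on \cite{M} and \cite[Section~11]{BS}. Anick \cite{An} encoded computations in the loop space homology of finite complexes. The statement of Theorem~B(1) parallels the description by Hochman and Meyerovitch \cite{HM} of the entropies of multidimensional shifts of finite type.

\section{Preliminaries on notation}\label{s:prel}

Category and Schwarz genus are normalized. Thus a fibration $V\to B$ over a finite complex has $\Sv(V)\le k$ exactly when the fiberwise join $V^{*(k+1)}$ has a section \cite{Sv}. The Ganea fibration $G_k(X)\to X$ is the join of $k+1$ copies of the based path fibration. It is natural in the pointed space $X$, and $G_1(X)\simeq\Sigma\Omega X$ naturally over $X$.

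\m
Let $R$ be the sphere spectrum $\Sph$ or the complex cobordism spectrum $MU$. Unless we say otherwise, $R=MU$. A {\it local system} on $B$ is a functor from the fundamental $\infty$-groupoid of $B$ to $R$-modules. We write $\otimes$ and $\boxtimes$ for the fiberwise and external tensor products over $R$, $\one$ for the constant system $R$, and $\Gamma(B;L)$ for the $R$-module of sections of $L$. Over finite complexes, $\Gamma$ takes external products to tensor products. A {\it class} is an element of $\pi_0\Gamma(B;L)$, that is, a map $\one\to L$.

A fibration $V\to B$ gives a local system $R[V]$ with fibers $R\wedge(V_b)_+$. Its {\it Euler class} is the map from $\one$ to the cofiber of $R[V]\to\one$. This class vanishes if and only if $R[V]\to\one$ has a section. The Euler class of a fiberwise join is the product of the Euler classes.

\m
Let $i\colon *\to X$ be the base point, and let $e=e_X\colon\one\to C=C_X$ be the Euler class of the path fibration. The fiber of $e$ is the induced system $i_!R$, and $i^*C=\Sigma R\wedge\Omega X$. Call a map $\phi\colon L\to L'$ {\it reduced} if $i^*\phi=0$. The class $e$ is reduced. The cofiber sequence $i_!i^*L\to L\to C\otimes L$ shows that every reduced map out of $L$ factors through $e\otimes L$. By induction:
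\begin{equation}\label{eq:ghost}
\text{a class which is a composite of $k$ reduced maps factors through $e^k$.}
\end{equation}
This applies in particular to a product of $k$ reduced classes.

\begin{defin}
$\cat_R(X)$ is the least $k$ with $e^{k+1}=0$. Equivalently, it is the greatest length of a non-zero product of reduced classes.
\end{defin}

Since $e^{k+1}$ is the Euler class of $G_k(X)$, we have $\cat_R(X)\le\cat(X)$.

\m
A {\it filtered object} is a diagram $\cdots\to F_j\to F_{j+1}\to\cdots$ of modules or local systems. Its {\it layers} are the cofibers $F_j/F_{j-1}$. Terms of negative index are zero when they are not specified. The tensor product is given by $(F\otimes F')_k=\operatorname{hocolim}_{i+j\le k}F_i\otimes F'_j$, and its layers form the graded tensor product of the layers of $F$ and $F'$. The next lemma is a form of the ghost lemma \cite{Ch}.

\begin{lemma}\label{l:level}
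Let $\mathcal G_j$ be the fiber of $e^{j+1}\colon\one\to C^{\otimes(j+1)}$, for $j\ge0$. If the map $(\mathcal G^{\boxtimes n})_k\to\one$ over $X^n$ has a section, then $\cat_R(X^n)\le k$.
\end{lemma}
\begin{proof}
The layer $\mathcal G_j/\mathcal G_{j-1}=i_!i^*C^{\otimes j}$ is induced from the base point. Hence $(\mathcal G^{\boxtimes n})_k$ is built from $k+1$ induced layers. The class $e_{X^n}$ is reduced, so it becomes null after tensoring with an induced system. If $L'\to L\to L''$ is a cofiber sequence with $e^a\otimes L'=0$ and $e^b\otimes L''=0$, then $e^a\otimes L$ factors through $L''$, and so $e^{a+b}\otimes L=0$. Therefore $e_{X^n}^{k+1}$ becomes null after tensoring with $(\mathcal G^{\boxtimes n})_k$, and hence after tensoring with its retract $\one$.
\end{proof}

\section{Higher topological complexity and complex cobordism}\label{s:MU}

We use a quantitative form of the nilpotence theorem \cite{DHS}, namely the sublinear vanishing curve of Hopkins and Smith. An account is given in \cite{M}; see also \cite[Section~12]{BHS}.

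\begin{thm}[Hopkins--Smith]\label{t:HS}
Let $p$ be a prime and let $I$ be the fiber of $\Sph_{(p)}\to BP$. Let $s_p(D)$ be the least $s$ for which the composite $I^{\wedge s}\to\Sph_{(p)}\to\tau_{\le D}\Sph_{(p)}$ is null. Then $s_p(D)=o(D)$.
\end{thm}

The bottom cell of $I$ has dimension $2p-3$, so $s_p(D)\le D/(2p-3)+1$. Hence $s(D)=\max_ps_p(D)$ is also $o(D)$.

\begin{prop}\label{p:genus}
Let $V\to B$ be a fibration with non-empty fibers over a finite complex of dimension at most $D$. If its $MU$-Euler class vanishes, then $\Sv(V)=o(D)$, uniformly in $V$ and $B$.
\end{prop}
\begin{proof}
Let $\varepsilon\colon\one\to L$ be the $\Sph$-Euler class of $V$, and put $s=s(D)$. The fibers of $L$ are connective. After localizing at $p$, the hypothesis lets us lift $\varepsilon$ to $I\wedge L$. Then $\varepsilon^s$ lifts to $I^{\wedge s}\wedge L^{\otimes s}$, and hence to $\tau_{>D}\Sph_{(p)}\wedge L^{\otimes s}$. The last system has $D$-connected fibers, so $\varepsilon^s$ vanishes at $p$. This holds for every $p$. Therefore $W=V^{*s}$ has trivial $\Sph$-Euler class.

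\smallskip
Now let $E\to B$ be any fibration with $r$-connected fibers, where $r\ge1$. We claim that there is a map $E'\to E*W$ over $B$ such that $E'$ has $2r$-connected fibers. A fiber $F$ of $E*W$ is $r$-connected. Let $F^{\rm st}$ be the space of paths in $\Omega^\infty\Sigma^\infty(SF)$ joining the two poles of the unreduced suspension $SF$. The natural map $F\to F^{\rm st}$ is $(2r+1)$-connected by the Freudenthal theorem; see \cite[Section~3]{KW}. The $\Sph$-Euler class of $E*W$ is a multiple of $\varepsilon^s$, so it vanishes. A null-homotopy of it is a section of the fibration with fibers $F^{\rm st}$. The homotopy pull-back of $E*W$ along this section is the required $E'$.

\smallskip
Fix $j\ge1$ and put $r=\lfloor D/2^j\rfloor+1$. The fibers of $V^{*(r+2)}$ are $r$-connected. Applying the claim $j$ times gives a fibration with $2^jr$-connected fibers which maps over $B$ to $V^{*(r+2)}*W^{*j}$. It has a section because $2^jr>D$. Thus
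\[
\Sv(V)\le D/2^j+2+j\,s(D).
\]
Since $j$ is arbitrary, the result follows.
\end{proof}

\begin{lemma}\label{l:cover}
If the product fibration $G_k(X)^n\to X^n$ has genus $g$, then $\cat(X^n)\le nk+(k+1)g$.
\end{lemma}
\begin{proof}
Choose sections over open sets $U_0,\ldots,U_g$ covering $X^n$, and a subordinate partition of unity $t_0,\ldots,t_g$. The join coordinates of the $i$-th component of the $l$-th section are functions $\mu_{l,i,0},\ldots,\mu_{l,i,k}$ on $U_l$ with sum $1$. The $i$-th projection $X^n\to X$ is null-homotopic on each set $\{\mu_{l,i,s}>0\}$.

Cut $[0,n]$ into consecutive intervals of lengths $nt_0,\ldots,nt_g$. Let $t_{l,i}$ be the length of the intersection of the $l$-th interval with $[i-1,i]$. Then $\sum_lt_{l,i}=1$, and at each point at most $n+g$ of the $t_{l,i}$ are non-zero. For fixed $i$, the functions $t_{l,i}\mu_{l,i,s}$, extended by zero, are the barycentric coordinates of a map from $X^n$ to a simplex $\Delta$. Together these maps give $\Phi\colon X^n\to\Delta\times\cdots\times\Delta$.

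At each point at most $(n+g)(k+1)$ coordinates of $\Phi$ are non-zero. So $\Phi$ lands in the skeleton of dimension
\[
d=(n+g)(k+1)-n=nk+(k+1)g.
\]
A choice of one coordinate in each factor $\Delta$ defines the open set where those $n$ coordinates are positive. These sets cover the skeleton, and their preimages are null-homotopic in $X^n$. This cover of a $d$-dimensional polyhedron has an open refinement consisting of $d+1$ families of pairwise disjoint sets. The preimage of the union of each family is null-homotopic, since $X^n$ is path-connected.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $k=\cat_{MU}(X)$. Then $MU[G_k(X)]\to\one$ has a section, and so does its $n$-th external power. Thus $G_k(X)^n\to X^n$ has trivial $MU$-Euler class. Its genus is $o(n)$ by Proposition~\ref{p:genus}, and Lemma~\ref{l:cover} gives $\rho(X)\le\cat_{MU}(X)$. Applying this to $X^n$, we get
\[
n\rho(X)=\rho(X^n)\le\cat_{MU}(X^n)\le\cat(X^n)=n\rho(X)+o(n).
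\]
Together with \eqref{eq:bgrt} this proves the theorem.
\end{proof}

\section{An algebraic upper bound for the growth rate}\label{s:upper}

In this section we turn Theorem~A into a test involving only divisibility in a module. Fix $N\ge1$ and consider filtered $MU$-modules indexed by $\frac1N\Z$. A $\Z$-indexed one is extended by $F_s=F_{\lfloor s\rfloor}$, which preserves tensor products. Write $\pi F=\bigoplus_{i,s}\pi_iF_s$, and call $F$ {\it even} if $\pi_iF_s=0$ for odd $i$.

Let $P(s)$ be $MU$ in indices $\ge s$ and zero in the others. The unit is $P=P(0)$, and $\pi P=MU_*[t]$, where $t$ acts by the structure maps $F_s\to F_{s+1/N}$. A {\it free} object is a sum of objects $\Sigma^iP(s)$. We say that $t^c$ {\it kills} $F$ if $t^c\otimes F$ is null as a map of filtered modules.

\m
Call a graded $\pi P$-module {\it short} if it has a resolution of length one by even free modules. It is then $\pi F$ for the cofiber $F$ of a map between even free objects. Any filtered module with this homotopy is such a cofiber, and we call it short too. The same terminology, and the next lemma, apply to unfiltered $MU$-modules.

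\begin{lemma}\label{l:short}
If $F$ and $F'$ are short and $F''$ is even, then every graded $\pi P$-bilinear map $\pi F\times\pi F'\to\pi F''$ is induced by a map $F\otimes F'\to F''$.
\end{lemma}
\begin{proof}
The two resolutions filter $F\otimes F'$ with three free layers, which are even, odd and even. The bilinear map defines a map on the first layer. It extends over the second because it respects the relations. The obstruction to extending over the third lies in the odd homotopy of $F''$.
\end{proof}

\begin{lemma}\label{l:charts}
Let $x,y\in\pi P$ be non-zero and homogeneous. There are filtered modules $A$ and $A'$, with unit maps from $P$, realizing the $\pi P$-algebras
\[
\pi P[\xi]/(x\xi-y)\qquad\text{and}\qquad\pi P[\xi^{-1}]/(x-y\xi^{-1}).
\]
The maps $A\otimes P\to A\otimes A$ and $A'\otimes P\to A'\otimes A'$ have left inverses. A thick tensor ideal containing $A$ and $A'$ contains $P$.
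\end{lemma}
\begin{proof}
The two algebras, and their common localization $\pi P[\xi^{\pm1}]/(x\xi-y)$, are the cokernels of the injections
\[
\pi P[\xi]\to\pi P[\xi],\qquad\xi^{-1}\pi P[\xi^{-1}]\to\pi P[\xi^{-1}],\qquad\pi P[\xi^{\pm1}]\to\pi P[\xi^{\pm1}]
\]
given by multiplication by $x\xi-y$. So all three are short. This gives $A$ and $A'$. Lemma~\ref{l:short} realizes the product of $\pi A$ by a map $A\otimes A\to A$, whose restriction to $A\otimes P$ is an equivalence. The same holds for $A'$.

The third source above is the direct sum of the first two. The third target is the sum of the first two, which meet in $\pi P$. The snake lemma then gives an exact sequence
\[
0\to\pi P\to\pi A\oplus\pi A'\to\pi P[\xi^{\pm1}]/(x\xi-y)\to0.
\]
Hence the cofiber $A''$ of $P\to A\oplus A'$ is short, and $\pi A''$ is a $\pi A$-module. By Lemma~\ref{l:short}, $A''$ is a retract of $A\otimes A''$. A thick tensor ideal containing $A$ and $A'$ therefore contains $A''$, and so it contains $P$.
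\end{proof}

Let $\mathcal C$ be the filtered module with $\mathcal C_s=\Gamma(X;C^{\otimes(\lfloor s\rfloor+1)})$ for $s\ge0$, whose non-identity structure maps are multiplication by $e$. We regard $e$ as an element of $\pi_0\mathcal C_0$, so that $t^{mN}e=e^{m+1}\in\pi_0\mathcal C_m$. Given a set $\mathcal S$ of pairs of non-zero homogeneous elements of $\pi P$, say that a commutative $\pi P$-algebra {\it orders} $\mathcal S$ if, in that algebra, one member of each pair divides the other.

\begin{prop}\label{p:upper}
Let $\mathcal S$ be finite and $k\ge0$. Suppose that $1\otimes t^ke=0$ in $\mathcal O\otimes_{\pi P}\pi\mathcal C$ for every algebra $\mathcal O$ which orders $\mathcal S$. Then $\rho(X)\le k/N$.
\end{prop}
\begin{proof}
First we note that some power $t^c$ kills $\mathcal C$. Since $e$ is nilpotent, a power of $t$ is null on each $\mathcal C_s$. The mapping telescope presents $\mathcal C$ as the cofiber of a map between sums of objects $L\otimes P(s)$, with $L$ an $MU$-module. A map which is null in each index vanishes on such objects. So the square of that power of $t$ kills $\mathcal C$.

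\smallskip
Put $\mathcal C'_s=\mathcal C_{s+k/N}$. Let $\gamma\colon P\to\mathcal C'$ represent $t^ke$, and let $E$ be its fiber. For each pair in $\mathcal S$ choose one of the two objects of Lemma~\ref{l:charts}, and let $O$ be the tensor product of the chosen objects. The tensor product of the corresponding algebras orders $\mathcal S$, so the image of $\gamma$ in $\pi(O\otimes\mathcal C')$ is zero. Hence the composite
\[
O\xrightarrow{\ O\otimes\gamma\ }O\otimes\mathcal C'\longrightarrow O\otimes O\otimes\mathcal C'
\]
is null. The second map has a left inverse, so $O\otimes\gamma=0$. Consequently $O\otimes E\to O$ is the projection from $O\oplus(O\otimes\Sigma^{-1}\mathcal C')$. If $Y_n$ denotes the cofiber of $E^{\otimes n}\to P$, induction on $n$ gives
\[
O\otimes Y_n\simeq\bigoplus_{j=0}^{n-1}O\otimes\mathcal C'\otimes E^{\otimes j}.
\]
This is killed by $t^c$ for every $n$.

\smallskip
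The objects $F$ for which a single power of $t$ kills all the $F\otimes Y_n$ form a thick tensor ideal. It contains every $O$. Applying Lemma~\ref{l:charts} to one pair at a time, we see that it contains $P$. So there is a $c'$ such that, for all $n$, the element $t^{c'}\in\pi P$ lifts to $\pi E^{\otimes n}$.

Let $\mathcal M$ be the fiber of $e\colon P\to\mathcal C$. There is a map $E_s\to\mathcal M_{s+k/N}$ covering $t^k$. Hence $t^{kn+c'}$ lifts to $\pi\mathcal M^{\otimes n}$. Also, $\mathcal M$ maps to $\Gamma(X;\mathcal G)$, covering the unit map $MU\to\Gamma(X;\one)$. Therefore $(\mathcal G^{\boxtimes n})_j\to\one$ has a section for $j=\lfloor(kn+c')/N\rfloor$. By Lemma~\ref{l:level}, $\cat_{MU}(X^n)\le(kn+c')/N$, and Theorem~A finishes the proof.
\end{proof}

The simplest computation of the kind required by Proposition~\ref{p:upper} is the following.

\begin{lemma}\label{l:principal}
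Let $p$ be a prime and $0<\theta<1$, and let $b,c$ be positive integers with $c\ge(1-\theta)b$. Suppose that $\mathcal O$ orders the pairs $(p,t^j)$ for $1\le j\le N$. If an element $g$ of an $\mathcal O$-module satisfies $t^Ng=p^bg=0$, then $t^kp^cg=0$ for $k\ge\theta N+c$.
\end{lemma}
\begin{proof}
Let $i\le N$ be maximal with $t^i\mid p$. If $i=N$, then $pg=0$. Otherwise $p\mid t^{i+1}$, so $g$ is annihilated by $t^{\min(N,\,b(i+1))}$. The exponent is at most $\theta N+(1-\theta)b(i+1)\le k+ci$, and $t^{k+ci}$ divides $t^kp^c$.
\end{proof}

\section{Complexes with prescribed Hopf invariants}\label{s:hopf}

Fix an odd prime $p$ and positive integers $b,c$. Let $\Sigma V$ be a finite wedge of spheres and simply connected Moore spaces. Let $Z$ be obtained from it by attaching finitely many cells along based maps into $\Sigma V$. Let $f\colon S^q\to\Sigma V$ be a suspension, with $q\ge2$ even, and let $m\ge1$. When $m=1$ we also require that $\Sigma V$ be simply connected and that each attaching map have the form $p^c\beta$ with $p^b\beta=0$. Put
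\[
T=(S^3)^m,\qquad K=S^q\times T,\qquad X=X(Z,f,m)=Z\cup_fK,
\]
where $K$ is glued along $S^q\times *$. Let $\hat f\in\widetilde{MU}_{q-1}(\Omega Z)$ be the Hurewicz image of the adjoint of $f$.

\begin{lemma}\label{l:hopf}
There are an $MU_*$-linear map $\mu\colon\widetilde{MU}_*(\Omega Z)\to\pi_*\Gamma(X;C^{\otimes(m+1)})$, of degree $1-q$, and a class $\zeta$ with $p^b\zeta=0$, such that
\[
e^{m+1}=\mu(\hat f)+p^c\zeta .
\]
Multiplication by $e$ annihilates $\zeta$ and the image of $\mu$. If $m\ge2$ or $Z=\Sigma V$, then $\zeta=0$.
\end{lemma}
\begin{proof}
The fibration $G_1$ of a suspension has a standard section, which is natural for suspension maps. A section of $G_j$ over a subcomplex extends to a section of $G_{j+1}$ over any cells attached to that subcomplex, because the inclusion of fibers is null-homotopic.

Let $K'$ be $K$ with its open top cell removed. It is obtained from the wedge of the $m+1$ sphere factors by $m-1$ rounds of cell attachments. So the standard section over that wedge extends to a section of $G_m(K)$ over $K'$. Put $Z'=Z$ if $m\ge2$, and $Z'=\Sigma V$ if $m=1$. The standard section over $\Sigma V$ extends to a section of $G_m(Z)$ over $Z'$. Since $f$ is a suspension, the two sections glue to a section of $G_m(X)$ over $X'=Z'\cup_fK'$.

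This section lifts $e^{m+1}$ to the relative group $\pi_0\Gamma(X,X';C^{\otimes(m+1)})$. The relative groups are sums of shifted copies of $\pi_*(i^*C^{\otimes(m+1)})$, one for each cell of $X-X'$. Multiplication by $e$ is zero on them, as $e$ is reduced.

\smallskip
By naturality, the component on the top cell of $K$ is the image of an element of
\[
\pi_{q+3m}\bigl(i^*C_K^{\otimes(m+1)}\bigr)=\bigl(\widetilde{MU}_*(\Omega K)^{\otimes(m+1)}\bigr)_{q+2m-1}.
\]
The Pontryagin ring $MU_*(\Omega K)$ is free over $MU_*$ on the monomials in a class $x$ of degree $q-1$ and $m$ classes of degree $2$. Since $q+2m-1$ is odd, each term of our element contains $x$. The class $x$ maps to the image of $\hat f$ in $MU_*(\Omega X)$. Define $\mu(g)$ by replacing one occurrence of $x$ in each term with $g$, mapping everything to $\Omega X$, and passing from relative to absolute sections. The contribution of this cell to $e^{m+1}$ is then $\mu(\hat f)$.

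\smallskip
There are other cells only when $m=1$. The component on a cell attached by $p^c\beta$ is the image under stabilization of the Berstein--Hilton Hopf invariant $H(p^c\beta)$ \cite{BH}. The invariant $H$ is additive: it is the difference of two homomorphisms $\pi_*(X')\to\pi_*(\Sigma\Omega X')$, one induced by the standard section and the other given by suspending the adjoint. So $H(p^c\beta)=p^cH(\beta)$ and $p^bH(\beta)=0$. Let $\zeta$ be the sum of the images of the classes $H(\beta)$.
\end{proof}

We turn to lower bounds. Since $T$ is a retract of $X$, we have $\cat(X^n)\ge mn$.

\begin{lemma}\label{l:lower}
Let $R$ be $\Sph$ or $MU$. Let $\mathcal U=(\mathcal U_0\to\mathcal U_1=\mathcal U_2=\cdots)$ be a filtered $R$-module, and let $y\in\pi_*\mathcal U_1$. Suppose that there are a reduced class $\kappa\colon\one\to L$ on $Z$ and an $R$-linear map $\Gamma(S^q;f^*L)\to\mathcal U_1/\mathcal U_0$, of any degree, taking $f^*\kappa$ to the image of $y$. If $k\ge0$ and $\cat(X^n)\le mn+k$, then $y^{\otimes n}\in\pi_*(\mathcal U_1^{\otimes n})$ lifts to $\pi_*(\mathcal U^{\otimes n})_k$.
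\end{lemma}
\begin{proof}
After a suspension we may assume that $y$ has degree $0$. Let $F$ be the filtered local system on $Z$ in which $F_0$ is the fiber of $\kappa$ and $F_j=\one$ for $j\ge1$. Put $W=F^{\boxtimes n}$.

Over the base point, $F$ splits as the sum of the unit filtered module and a filtered module concentrated in index $0$. The latter is killed by the structure map, and so is its tensor product with any filtered module. Hence each map in
\[
\one\to\one/W_0\to\one/W_1\to\cdots\to\one/W_k
\]
is reduced. Call the composite $\chi$.

Let $\omega$ be the product of the $mn$ fundamental classes of the sphere factors of $T^n$. The map $f\times1\colon K\to Z\times T$ extends over $X$. By \eqref{eq:ghost}, the pull-back of $\chi\times\omega$ to $X^n$ factors through $e_{X^n}^{mn+k+1}$, which is zero. So $(f^n)^*\chi\times\omega=0$ on $K^n$. The top cell of $T^n$ splits off stably, and therefore $(f^n)^*\chi=0$. With $\Psi=\Gamma(S^q;f^*F)$, this says that $1^{\otimes n}$ lifts to $(\Psi^{\otimes n})_k$.

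\smallskip
It remains to find a filtered map $\Psi\to\mathcal U$ taking $1$ to $y$. We have $\Psi_1=\Gamma(S^q;\one)=R\oplus\Sigma^{-q}R$. The second summand consists of the sections supported on a disk, so the reduced map $\kappa$ is null on it. Hence $(y,0)\colon\Psi_1\to\mathcal U_1$ covers the given map $\Psi_1/\Psi_0\to\mathcal U_1/\mathcal U_0$ up to homotopy. Passing to fibers gives $\Psi_0\to\mathcal U_0$.
\end{proof}

\begin{cor}\label{c:lower}
In Lemma~\ref{l:lower}, suppose that $\mathcal U_0\to\mathcal U_1$ is the map $p^b\colon U\to U$. Then $p^{bk}y^{\otimes n}\in p^{bn}\pi_*(U^{\otimes n})$.
\end{cor}
\begin{proof}
Each layer of $\mathcal U^{\otimes n}$ of positive index is a sum of tensor products with a factor $U/p^b$. It is killed by $p^b$, because $p$ is odd. So $p^{bk}y^{\otimes n}$ lifts to $(\mathcal U^{\otimes n})_0=U^{\otimes n}$, which maps to $\mathcal U_1^{\otimes n}$ by $p^{bn}$.
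\end{proof}

\begin{ex}\label{e:rational}
Let $0<a<b$. Take $Z=S^2\cup_{p^b}e^3$ and $q=2$, and let $f$ be $p^a$ times the bottom cell. We claim that
\[
\rho(X(Z,f,m))=m+1-a/b.
\]
Apply Corollary~\ref{c:lower} with $U=MU$, $y=p^a$, and $\kappa$ the fundamental class in $MU/p^b$-cohomology. It gives $bk+an\ge bn$, which is the lower bound. By Lemma~\ref{l:hopf}, $e^{m+1}=p^ag$ with $p^bg=t^Ng=0$. Lemma~\ref{l:principal} with $c=a$ and $\theta=1-a/b$, together with Proposition~\ref{p:upper}, gives $\rho\le m+(\lceil\theta N\rceil+a)/N$ for all $N$. This proves the claim. For instance,
\[
\bigl((S^2\cup_9e^3)\vee S^3\bigr)\cup_{3[\iota_2,\iota_3]}e^5
\]
has growth rate $3/2$, where $\iota_2$ and $\iota_3$ are the inclusions of $S^2$ and $S^3$.
\end{ex}

\section{The values of the growth rate}\label{s:rates}

We begin with the easy half of Theorem~B(1).

\begin{prop}\label{p:rc}
For every finite connected complex $X$, the set of rational numbers greater than $\rho(X)$ is recursively enumerable.
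\end{prop}
\begin{proof}
We may assume that $X$ is a finite simplicial complex, and triangulate its powers in the standard way. The inequality $\cat(X^n)\le k$ holds if and only if some iterated barycentric subdivision of $X^n$ is a union of $k+1$ subcomplexes which are null-homotopic in $X^n$. By simplicial approximation, each null-homotopy has a finite certificate, namely a chain of contiguous simplicial maps on a further subdivision. So the pairs $(n,k)$ with $\cat(X^n)\le k$ can be enumerated, and $\rho(X)$ is the infimum of $k/n$ over these pairs.
\end{proof}

The rest of the section realizes a given number $\lambda$. If $\lambda$ is an integer we take $(S^2)^\lambda$. So write $\lambda=m+\theta$ with $m$ an integer and $0<\theta<1$. We treat two cases together.
\begin{enumerate}[\quad(I)]
\item $m\ge2$ and $\lambda$ is right-computable.
\item $m\ge1$ and $\lambda$ is computable in linear space.
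\end{enumerate}
Fix an odd prime $p$. Choose $b$ so large that
\begin{equation}\label{eq:numbers}
(1-\theta)b=a+\alpha,\qquad a\in\Z,\quad0<\alpha\le1,\quad(1-\theta)(a+2)\le a,
\end{equation}
and put $c=a+1$. Note that $a\ge1$.

By Adams \cite[Theorem~1.7]{A}, the Moore spectrum $\Sph/p^b$ has a self-map of some even degree $d>0$ which is an isomorphism in $K$-theory. Let $v\in\pi_d(\Sph/p^b)$ be its restriction to the bottom cell. Let $u\in MU_d$ lift the Hurewicz image of $v$. Then the Todd genus of $u$ is prime to $p$.

The plan is to replace $p^a$ by $p^au$ in Example~\ref{e:rational}, and to add relations which make $u$ behave like $p^\alpha$. Infinitely many relations are needed, and a Turing machine will produce them from finitely many cells.

\m
For a word $w$ in the letters $0,1$, let $|w|$ be its length and $|w|_1$ its number of ones. Let $\mathcal W$ be the set of words all of whose non-empty suffixes $w'$ satisfy $|w'|_1<\alpha|w'|$. It contains the empty word, and $0w\in\mathcal W$ if and only if $w\in\mathcal W$. Since $\alpha=b(m+1-\lambda)-a$, the set $\mathcal W$ is recursively enumerable in case (I) and is decidable in linear space in case (II).

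We write Turing machines as rewriting systems, following Post \cite{P}. There is a finite set of letters, including $0$, $1$ and two markers $\lm$, $\rmk$. There is also a finite set of states. A {\it configuration} is a word $\sL\sq\sR$, where $\sq$ is a state and $\sL,\sR$ are words in the letters. There are finitely many rules, each replacing a subword containing the state by another such word. At most one rule applies to any configuration. We choose a machine with a start state $\st$, a state $\sh$ to which no rule applies, and the following property.
\begin{enumerate}[\quad$(*)$]
\item A configuration $\sL\lm\st\sR$ reaches the state $\sh$ if and only if $\sR=w\rmk\sR'$ with $1w\in\mathcal W$. In that case it ends as $\sL\lm\sh w\rmk\sR'$.
\end{enumerate}
The machine checks the form of its input, tests whether $1w\in\mathcal W$ while staying between the markers, and restores the input. In case (I) it inserts cells as it needs them and deletes them at the end. In case (II) it works on several tracks of the input cells, so all its rules preserve length.

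In case (I) these letters have degree $0$, and we add one more letter $\sz$ of degree $d$. In case (II) all letters have degree $d$, and $\sz$ denotes the empty word. The states have degree $0$. Finally we add a state $\so$ with the rule $\so\to\lm\sh\rmk$, and give it the degree of $\lm\sh\rmk$.

\m
The letters act on both sides of the free $\Z[u]$-module on the configurations. Let $\sM$ be its quotient by the sub-bimodule generated by finitely many homogeneous {\it relators}: the difference of the two sides of each rule, and
\begin{equation}\label{eq:relators}
u\cdot\lm\sh-\sz\lm\sh0,\qquad u\cdot\lm\st-p\cdot\sz\lm\sh1 .
\end{equation}
Put $[w]=\sz^{|w|}\lm\sh w\rmk$. By $(*)$, in $\sM$ we have
\begin{equation}\label{eq:chain}
\so=[\varnothing],\qquad u\,[w]=p^{\epsilon}\,[\epsilon w]\quad\text{for $\epsilon\in\{0,1\}$ and $\epsilon w\in\mathcal W$.}
\end{equation}
Let $J=\bigoplus_{j\ge0}\Z\cdot u^jp^{-\lfloor\alpha j\rfloor}$. It is a subring of $\Q[u]$ containing $\Z[u]$.

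\begin{lemma}\label{l:psi}
There is a homogeneous $\Z[u]$-linear map $\psi\colon\sM\to J$ with $\psi(\so)=1$.
\end{lemma}
\begin{proof}
Send a configuration to $u^{|w|}p^{-|w|_1}$ if the rules transform it into $[w]$ for some $w\in\mathcal W$, and to $0$ otherwise. The machine is deterministic, so applying a rule does not change the value.

Now place the relators \eqref{eq:relators} between arbitrary words $\sL$ and $\sR$. For the first relator, both terms have value $0$ unless $\sL=\sz^{|w|}$ and $\sR=w\rmk$ with $w\in\mathcal W$. For the second, by $(*)$, both have value $0$ unless $\sL=\sz^{|w|}$ and $\sR=w\rmk$ with $1w\in\mathcal W$. In these remaining cases both terms have value $u^{|w|+1}p^{-|w|_1}$.
\end{proof}

Next we build $Z$. Let $B_1$ be a wedge with one sphere $S^{d+1}$ for each letter of degree $d$. In case (I) it also has a circle $\gamma_x$ for each letter $x$ of degree $0$, and one more circle $\delta$. Let $B_2$ be a second copy of $B_1$. Put $r=d+4$. For each state $\sq$, let $M_\sq$ be the mod $p^b$ Moore space with bottom cell in dimension $r+\deg\sq$. In case (I) let
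\[
\Sigma V=B_1\vee B_2\vee\bigvee\nolimits_\sq M_\sq .
\]
In case (II) take the same wedge, with each sphere of $B_1\vee B_2$ enlarged to a mod $p^b$ Moore space.

Each letter $x$ gives a {\it left} operator, through $B_1$, and a {\it right} operator, through $B_2$, on the homotopy groups of $\Omega\Sigma V$ in positive degrees. If $x$ has degree $d$, the operator is the Samelson product with its sphere. If $x$ has degree $0$, it is $(\gamma_x-1)(\delta-1)$, where loops act by conjugation.

To a configuration $\sL\sq\sR$ we assign a class in $\pi_*(\Omega\Sigma V)$ as follows. Start from the bottom cell of $M_\sq$. Apply the right operators of the letters of $\sR$, and then the left operators of the letters of $\sL$, in each case from the inside outwards. To $u\cdot\sL\sq\sR$ we assign the class obtained in the same way from $v\in\pi_*(M_\sq)$, which lies in the stable range. Each relator now determines an element of $\pi_*(\Sigma V)$ annihilated by $p^b$.

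Consider these elements together with the Whitehead products of the spheres of $B_1$ with the spheres of $B_2$, circles included. In case (I), form $Z$ by attaching a cell along each of them. In case (II) all of them are annihilated by $p^b$, and we attach a cell along $p^c$ times each of them. Put
\[
f=p^av\colon S^q\to M_\so,\qquad q=r+\deg\so+d,\qquad X=X(Z,f,m).
\]
The hypotheses of Section~\ref{s:hopf} hold, and $X$ is simply connected in case (II).

\begin{prop}\label{p:above}
$\rho(X)\le m+\theta$.
\end{prop}
\begin{proof}
Under the Hurewicz map our operators become $MU_*$-linear operators on $\widetilde{MU}_*(\Omega Z)$, given by commutators and conjugations. After multiplication by $p^c$, the left operators commute with the right ones and the relators vanish. So $p^c$ times the Hurewicz image of a configuration defines a $\Z[u]$-linear map on $\sM$.

Let $g_w\in\pi_*\mathcal C_m$ be the image under $\mu$ of the Hurewicz class of $[w]$, where for the empty word we use $\so$ in place of $[\varnothing]$. Write $g=g_\varnothing$, and fix $N$. By Lemma~\ref{l:hopf} and \eqref{eq:chain},
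\[
t^{mN}e=p^aug+p^c\zeta,\qquad u\,p^cg_w=p^\epsilon\,p^cg_{\epsilon w}\quad(\epsilon w\in\mathcal W).
\]
Both $t^N$ and $p^b$ annihilate $\zeta$ and every $g_w$.

Put $k=\lceil\theta N\rceil+a+2$. Let $\mathcal O$ order the pairs $(p,t^j)$ and $(u,t^j)$ for $1\le j\le N$. We compute in $\mathcal O\otimes_{\pi P}\pi\mathcal C$. Lemma~\ref{l:principal} gives $t^kp^c\zeta=0$. We claim that $t^kp^aug=0$ as well.

Let $i,l\le N$ be maximal with $t^i\mid p$ and $t^l\mid u$. The claim is clear if $i=N$ or $l=N$. Otherwise $p\mid t^{i+1}$ and $u\mid t^{l+1}$, and it is enough to show that $t^{k+ai+l}g=0$.

\smallskip
Suppose first that $l+1\ge\alpha i$. Then $g$ is annihilated by $t^N$ and by $t^{b(i+1)}$, and
\[
\min(N,\,b(i+1))\le\theta N+(a+\alpha)(i+1)\le k+ai+l .
\]

Suppose now that $l+1<\alpha i$, and choose $\alpha'$ with $(l+1)/i<\alpha'<\alpha$. Define words by $w_0=\varnothing$ and $w_{j+1}=\epsilon_jw_j$, where $\epsilon_j=\lfloor\alpha'(j+1)\rfloor-\lfloor\alpha'j\rfloor\in\{0,1\}$. All of them lie in $\mathcal W$. Put
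\[
n_j=i+l+1-j(l+1)+\lfloor\alpha'j\rfloor i\ \ge\ l+1+j(\alpha'i-l-1).
\]
Since $n_j\ge l+1$, the element $t^{n_j}p^cg_{w_j}$ is an $\mathcal O$-multiple of
\[
t^{n_j-l-1}u\,p^cg_{w_j}=t^{n_j-l-1}p^{\epsilon_j}p^cg_{w_{j+1}},
\]
and hence of $t^{n_{j+1}}p^cg_{w_{j+1}}$. For large $j$ we have $n_j\ge N$, so $t^{n_0}p^cg=0$. Using $p\mid t^{i+1}$ and $c=a+1$, we find that $t^{(a+2)(i+1)+l}g=0$. By \eqref{eq:numbers},
\[
\min\bigl(N,\,(a+2)(i+1)+l\bigr)\le\theta N+a(i+1)+l\le k+ai+l .
\]
This proves the claim.

\smallskip
Proposition~\ref{p:upper} now gives $\rho(X)\le m+k/N$. Let $N\to\infty$.
\end{proof}

\begin{prop}\label{p:below}
$\cat(X^n)\ge(m+\theta)n$ for all $n$.
\end{prop}
\begin{proof}
We construct the data for Corollary~\ref{c:lower}. The ring $U_*=MU_*\otimes_{\Z[u]}J$ is the cokernel of $u\otimes1-1\otimes u$ acting on the free $MU_*$-module $MU_*\otimes_\Z J$. This map is injective, as one sees from the term of highest degree in $J$. So $U_*$ is short. By Lemma~\ref{l:short} there is an $MU$-module $U$ with $\pi_*U=U_*$, and a map $U\otimes U\to U$ inducing the product.

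\smallskip
Let $B=B_1\times B_2$ and $\Lambda=MU\wedge(\Omega B)_+$, so that local systems on $B$ are $\Lambda$-modules. By the Bott--Samelson theorem, applied to the universal covers, $\pi_*\Lambda=MU_*\otimes H_1\otimes H_2$. Here $H_j$ is the ring freely generated by an invertible element for each circle of $B_j$ and an element of degree $d$ for each of its other spheres. In particular $\Lambda$ is free over $MU$.

A letter $x$ determines an element of $H_1$ and an element of $H_2$, given by its generator of degree $d$ or by $(\gamma_x-1)(\delta-1)$. So each relator determines a homotopy class in the free $\Lambda$-module on the states. Let $\mathcal N$ be the $\Lambda$-module obtained by coning off these classes.

We make $\sM'=(MU_*\otimes_{\Z[u]}\sM)\otimes\Z^2\otimes\Z^2$ into a $\pi_*\Lambda$-module. The ring $H_1$ acts through the left action on $\sM$ and the first factor $\Z^2$. A letter $x$ of degree $d$ acts as $x\otimes1$, and
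\[
\gamma_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
\delta=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad\text{so that}\qquad
(\gamma_x-1)(\delta-1)=\begin{pmatrix}x&0\\0&0\end{pmatrix}.
\]
The ring $H_2$ acts likewise through the right action on $\sM$ and the second factor $\Z^2$. Let $\mathbf e$ be the first basis vector of $\Z^2$. The $\pi_*\Lambda$-linear map $\sq\mapsto\sq\otimes\mathbf e\otimes\mathbf e$ from the free module on the states to $\sM'$ kills the relators. Compose it with the map $\sM'\to U_*$ which applies $\psi$ to the $\mathbf e\otimes\mathbf e$ coordinate. Since $\mathcal N$ is the cofiber of a map of free $MU$-modules, we obtain an $MU$-linear map
\[
\bar\psi\colon\mathcal N\to\Sigma^{\deg\so}U\qquad\text{with}\qquad\bar\psi(\so)=1 .
\]

Let $L$ be the local system $\Sigma^r\mathcal N\wedge\Sph/p^b$ on $B$, and let $L_0$ be its fiber. In case (II), enlarge $B$ by the cells which turn the spheres of $B_1\vee B_2$ into Moore spaces. The system $L$ extends over these cells, because $p^b$ annihilates $\pi_{d+1}B\mathrm{Aut}(L_0)=\pi_d\mathrm{End}(L_0)$.

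Let $\mathcal E\to B$ be the fibration obtained by applying $\Omega^\infty$ to the fibers of $L$. Define $\Sigma V\to\mathcal E$ as follows. On the summands coming from $B_1$ and $B_2$, use the zero section. Map $M_\sq$ into the fiber by $\sq\wedge\Sph/p^b$. The latter map sends the bottom cell to $\sq\in\pi_*L_0$. It sends $v$ to $u\,\sq$, because $L_0$ is an $MU$-module.

Inside $\Omega\mathcal E$, the conjugation action of $\Omega B$ on $\Omega^{\infty+1}L_0$ is the monodromy action. So our left and right operators act on $\pi_*L_0$ by the corresponding elements of $\pi_*\Lambda$. It follows that the relators vanish in $\pi_*\mathcal E$. The Whitehead products vanish already in $B$. Hence the map extends to $Z\to\mathcal E$.

This extension is a reduced class $\kappa$ on $Z$, with coefficients in the pull-back of $L$. Since $f$ is carried into the fiber, $\Gamma(S^q;f^*L)=L_0\oplus\Sigma^{-q}L_0$ and $f^*\kappa=(0,p^au\,\so)$. The map $\bar\psi\wedge\Sph/p^b$ on the second summand takes this class to the image of $y=p^au$ in $\pi_*(U/p^b)$.

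\smallskip
Write $\cat(X^n)=mn+k$. Corollary~\ref{c:lower} and the product on $U$ give
\[
p^{bk+an}u^n\in p^{bn}U_{dn}.
\]
The Todd genus extends to a ring homomorphism $U_*\to\Q$. It takes $u$ to a $p$-adic unit, and it takes $U_{dn}$ into $p^{-\lfloor\alpha n\rfloor}\Z$. Therefore $bk+an\ge bn-\alpha n$, that is, $k\ge\theta n$.
\end{proof}

Propositions~\ref{p:rc}, \ref{p:above} and~\ref{p:below} together prove Theorem~B.

\section{An unbounded error term}\label{s:eta}

The complex of Theorem~C is $X(S^3,\eta,1)$. Let $C\eta=\Sph\cup_\eta e^2$, and let $C\eta^{\wedge\infty}$ be the colimit of its smash powers along the inclusions of the bottom cell.

\begin{lemma}\label{l:acyclic}
There is a non-zero spectrum $Y$ with $C\eta^{\wedge\infty}\wedge Y=0$.
\end{lemma}
\begin{proof}
We work $2$-locally. Let $X(2)$ be the Thom spectrum of $\Omega SU(2)\to BU$. It is a ring spectrum with $2$-skeleton $C\eta$, and its homology is polynomial on one class of degree $2$. Ravenel \cite[Theorem~3.1]{Ra} proved that its Bousfield class is strictly smaller than that of the sphere. So there is a $2$-local spectrum $Y\ne0$ with $X(2)\wedge Y=0$.

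Let $N=2^r-1$ and $H=H_*(C\eta;\Z_{(2)})$. All the binomial coefficients $\binom Nj$ are odd. Hence averaging over the symmetric group $\Sigma_N$ preserves the lattice $H^{\otimes N}$. This projection commutes with $GL(H)$. By Schur--Weyl duality over $\Z_{(2)}$ \cite{DP}, it is the action of an element $\sigma\in\Z_{(2)}[\Sigma_N]$.

The telescopes of $\sigma$ and $1-\sigma$ split $C\eta^{\wedge N}$ as a wedge, and the homology of the first summand consists of the symmetric tensors. The product of $X(2)$ maps this summand to the skeleton $X(2)^{(2N)}$, with degree $\binom Nj$ in dimension $2j$. So this map is an equivalence. We conclude that the bottom cell $\Sph\to C\eta^{\wedge N}$ extends over $X(2)^{(2N)}$.

Every homotopy class of $C\eta^{\wedge n}\wedge Y$ dies after smashing with some skeleton of $X(2)$. It therefore dies in $C\eta^{\wedge(n+N)}\wedge Y$ for some $N$.
\end{proof}

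\begin{proof}[Proof of Theorem C]
Since $\widetilde{MU}_3(\Omega S^3)=0$, Lemma~\ref{l:hopf} gives $e^2=0$. So $\mathcal G_1\to\one$ has a section, and $\cat_{MU}(X^n)\le n$ by Lemma~\ref{l:level}. The retract $(S^3)^n$ gives the opposite inequality. By Theorem~A, $\TC_n(X)=n+o(n)$.

\smallskip
Suppose that $\cat(X^n)\le n+k$ for a fixed $k$ and all $n$. We apply Lemma~\ref{l:lower} with $R=\Sph$. Take $\kappa$ to be the fundamental cohomotopy class of $Z=S^3$. Take $\mathcal U_1=\Sph$ and $y=1$, and let $\mathcal U_0$ be the fiber of $\eta\colon\Sph\to\Sigma^{-1}\Sph$, which is the dual of $C\eta$.

Let $Q_n$ be the dual of $(\mathcal U^{\otimes n})_k$. The map from $\mathcal U$ to the unit filtered spectrum gives maps $\Sph=Q_0\to Q_1\to\cdots$. The lemma says that each $\Sph\to Q_n$ has a left inverse. With $Q=\operatorname{colim}Q_n$ and $Y$ as in Lemma~\ref{l:acyclic}, it follows that $\pi_*Y$ injects into $\pi_*(Q\wedge Y)$.

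On the other hand, $Q_n$ is built, compatibly in $n$, from the $k+1$ layers
\[
\bigoplus_{S\subset\{1,\ldots,n\},\ |S|=j}\Sigma^j\,C\eta^{\wedge(\{1,\ldots,n\}-S)},\qquad0\le j\le k .
\]
So $Q$ is built from finitely many sums of suspensions of $C\eta^{\wedge\infty}$, and $Q\wedge Y=0$. This is a contradiction. Hence $\cat(X^n)-n$ is unbounded, and by \eqref{eq:bgrt} so is $\TC_n(X)-n$.

\smallskip
Finally, if a rational power series has integer coefficients of polynomial growth, then these are eventually given by a polynomial on each residue class to some modulus. If they are $o(n)$, they are therefore bounded. Applied to $\TC_n(X)-n$, this shows that $\mathcal F_X$ is not rational. By the P\'olya--Carlson theorem, a power series with integer coefficients and radius of convergence $1$ which is not rational has the unit circle as a natural boundary.
\end{proof}

\end{document}
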